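\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\newcommand\F{\mathbb F}
\renewcommand\P{\mathbb P}
\newcommand\call{{\mathcal L}}
\newcommand\calp{{\mathcal P}}
\newcommand\calo{{\mathcal O}}

\begin{document}

\title{Bounded Linear Negativity over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear $H$--constants of complex line arrangements are greater than $-4$, whereas in positive characteristic they can be arbitrarily negative. We show that finite subfields account for the difference. If an arrangement of $d$ lines over any field $\K$ has $H$--constant $H\le-4$, then $\K$ contains a field $\F_q$ with $-H<\min(q+\frac{10}3,\frac dq+\frac52)$. In particular, the bound $-4$ holds in characteristic $p$ for up to $3p/2$ lines, and the least $H$--constant is determined up to an absolute additive constant for every $\K$ and $d$. For infinite fields with finite field of constants $\F_q$, the global linear $H$--constant is $-(q+1+\frac1q)+O(q^{-2})$. The principal statements are Theorems \ref{thm:main} and \ref{thm:constants}; what remains open is listed in Problem \ref{pro:open}.
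\end{abstract}

\section{Introduction}\label{sect:intro}

The Bounded Negativity Conjecture asks for a lower bound on the self-intersections of reduced curves on a fixed smooth complex projective surface. To study how such a bound changes under blowing up, Bauer, Di Rocco, Harbourne, Huizenga, Lundman, Pokora and Szemberg \cite{BNAL} introduced $H$--constants. Their main theorem \cite[Theorem 3.3]{BNAL} says that the strict transform $\widetilde C$ of a union of complex lines, on a blow-up of $\P^2$ at $s$ distinct points, satisfies $\widetilde C^2/s>-4$. They also observed that the lines of $\P^2(\F_q)$ give $\widetilde C^2/s=-q$. This leads to the following question.

\begin{problem}[Dependence on the ground field]\label{pro:field}
How negative can $\widetilde C^2/s$ be for a union of $d$ lines defined over a given field $\K$? For which fields is it bounded independently of $d$, and when does the bound $-4$ survive?
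\end{problem}

The proof in \cite{BNAL} rests on Hirzebruch's inequality \cite{Hir83}, later strengthened by Langer \cite{Lan03}. Elementary proofs of these inequalities were found recently by de Borbon and Panov \cite{dBP} and by Kroeker and Lund \cite{KL}, but they use Hermitian metrics. Langer's logarithmic Bogomolov--Miyaoka--Yau inequality in characteristic $p$ \cite{Lan16} assumes a lifting modulo $p^2$. The minimum over all fields at once was studied in \cite{DHS}. The closest results for a fixed field are the incidence theorems of Lewko \cite{Lew} and of Miao and Xie \cite{MX}. Lewko shows that $s$ points and $d$ lines have at most $3(sd)^{2/3}+s+d+2sd/p$ incidences. This estimate depends on $\K$ only through $p$, so it does not distinguish $\F_p(t)$ from $\overline\F_p$.

Theorem \ref{thm:main} extends the theorem of \cite{BNAL} to every field, with no hypothesis on the arrangement. It answers the first question of Problem \ref{pro:field} up to an additive constant and the second one completely. It also shows that the bound $-4$ holds for $d\le 3p/2$, which is the right order of magnitude. For fields such as $\F_q(t_1,\dots,t_n)$ or $\F_q((t))$, Theorem \ref{thm:constants} finds the optimal bound up to an error $O(q^{-2})$.

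The proofs are algebraic. A very negative arrangement is tangent to a vector field of low degree. If the degree is low enough, this vector field is a Frobenius power, and its local structure produces a finite subfield of $\K$. Over $\C$ we recover the bound $-4$ but do not improve it; the conjecture that the asymptotic bound there is $-3$ \cite{EFU,CGK} is not settled here.

\section{Linear local negativity over a field}\label{sect:field}

Let $\K$ be a field. We write $p$ for its characteristic when this is positive. An \emph{arrangement} $\call$ is a set of $d\ge1$ distinct lines in $\P^2$ defined over $\K$. The number of its lines through a point $P$ is denoted by $m_P$, and $P$ is \emph{singular} if $m_P\ge2$.

\begin{definition}[see \cite{BNAL}]
For a nonempty finite set of points $\calp$, put
$$H_L(\calp,\call)=\frac{d^2-\sum_{P\in\calp}m_P^2}{|\calp|}.$$
The \emph{global linear $H$--constant} $H_{L,\K}$ is the infimum of these numbers over all $\calp$ and $\call$. We write $H_{L,\K}^{\le d}$ for the infimum over arrangements of at most $d$ lines.
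\end{definition}

\begin{theorem}[Bounded linear negativity over any field]\label{thm:main}
Let $\call$ be an arrangement of $d$ lines over $\K$, and suppose that $H_L(\calp,\call)\le-4$. Then $\K$ has a finite subfield $\F_q$ such that
$$H_L(\calp,\call)>-\min\left(q+\frac{10}{3},\ \frac dq+\frac52\right).$$
\end{theorem}

The proof is completed in Section \ref{sect:few}. Together with Example \ref{ex:finite}, the theorem immediately gives the following.

\begin{corollary}\label{cor:main}
Let $\K$ be any field.
\begin{enumerate}
\item[a)] If $\K$ has characteristic zero, or if $d\le 3p/2$, then $H_L(\calp,\call)>-4$ for all $\calp$ and all arrangements of $d$ lines. For $p\ge5$ this fails with $d=4p+5$.
\item[b)] Let $\kappa$ be the maximum of $\min(q,d/q)$ over the finite subfields $\F_q\subseteq\K$, with $\kappa=0$ if there are none. Then
$$\kappa-1\le -H_{L,\K}^{\le d}\le\kappa+4.$$
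\item[c)] The constant $H_{L,\K}$ is finite if and only if $\K$ has only finitely many finite subfields.
\end{enumerate}
\end{corollary}

From now until the end of Section \ref{sect:constants} we fix $\call$ and $\calp$ with
$$B:=-H_L(\calp,\call)\ge4.$$
Sums over an unspecified set of points run over the singular points. We put
$$I=\sum m_P,\qquad \mu=\sum(m_P-1),\qquad M=\max m_P,$$
and $y_+=\max(y,0)$. Counting pairs of lines gives $\sum m_P(m_P-1)=d(d-1)$, and the definition of $B$ gives
\begin{equation}\label{eq:start}
d^2\le\sum(m_P^2-B)_+ .
\end{equation}

\begin{lemma}\label{lem:numerical}
We have
$$B(\mu+d)\le d^2,\qquad (B-1)I\le d(d-1-B),\qquad 2\le M<d/3.$$
\end{lemma}

\begin{proof}
Each of the inequalities
$$m^2-B\le\frac{B}{B-1}(m-1)^2,\qquad m^2-B\le m(m-2)+\frac{m^2}{B}$$
is equivalent to $(m-B)^2\ge0$, and has nonnegative right side for $m\ge2$. Inserting them in \eqref{eq:start} gives the first two claims.

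By \eqref{eq:start} there is a singular point. Let $P_0$ have multiplicity $M$. Each line of $\call$ through $P_0$ meets $d-M$ lines away from $P_0$, so $\sum_{P\ne P_0}(m_P-1)\ge M(d-M)$. Hence
$$\sum_{P\ne P_0}(m_P-1)^2\le d(d-1)-M(M-1)-M(d-M)=(d-M)(d-1).$$
Now \eqref{eq:start} gives $d^2<M^2+\frac43(d-M)(d-1)$, and so $M<d/3$.
\end{proof}

\section{Vector fields tangent to an arrangement}\label{sect:fields}

We work over an algebraic closure $\overline\K$, with coordinates $x=(x_0,x_1,x_2)$ and partial derivatives $\partial_j$. A \emph{vector of degree $n$} is a triple of forms of degree $n$. It is \emph{primitive} if its entries have no common factor. We use the usual dot and cross products, and write $\psi^{[Q]}$ for the entrywise $Q$th power of $\psi$.

A vector proportional over $\overline\K(x)$ to a primitive vector is a polynomial multiple of it. In particular, if $\psi$ is primitive and $\partial_j\psi\ne0$, then $\psi\times\partial_j\psi\ne0$. By exactness of the Koszul complex, every vector $\omega$ with $\omega\cdot x=0$ has the form $\theta\times x$.

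For a line $L$ with equation $\ell=\lambda\cdot x$, write $\ell(\theta)=\lambda\cdot\theta$. We call $\theta$ \emph{tangent} to $L$ if $\ell$ divides $\ell(\theta)$. Equivalently, $\theta\times x$ is a multiple of $\lambda$ along $L$. Let $r$ be the least degree of a vector which is tangent to all lines of $\call$ and is not a multiple of $x$.

\subsection{A vector field of low degree}

For $n=1,2$ let $F_n$ be the kernel of
\begin{equation}\label{eq:Fn}
\calo_{\P^2}^{3}\longrightarrow\bigoplus_{L\in\call}\calo_{nL},\qquad \theta\longmapsto(\ell(\theta))_L .
\end{equation}
It is reflexive, hence locally free of rank three. The cokernel of \eqref{eq:Fn} is supported at the singular points. At such a point $P$, choose coordinates $(u,v,z)$ with $P=(0:0:1)$, and put $R=\overline\K[u,v]$. Near $P$ the third entry of $\theta$ is unconstrained, and on the other two the map is the localization of the graded map
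$$\rho_n:R^2\longrightarrow\bigoplus_{L\ni P}R/(\ell^n).$$

The next statement is a form of the du Plessis--Wall inequality \cite{dPW}. We include a proof which works in every characteristic.

\begin{lemma}\label{lem:dpw}
We have $r<d/2$ and $\mu\ge r(d-r)$. In particular,
\begin{equation}\label{eq:Br}
B\,r(d-r)<d^2 .
\end{equation}
\end{lemma}

\begin{proof}
In degree $j$, the map $\rho_1$ evaluates an arbitrary binary form of degree $j+1$ at $m_P$ distinct directions. So its cokernel has length $\sum_{j\ge0}(m_P-j-2)_+=\binom{m_P-1}{2}$. The vector $x$ is a nowhere vanishing section of $F_1(1)$, so $E=F_1/\calo(-1)$ is a bundle of rank two. From \eqref{eq:Fn} and Riemann--Roch we get
$$\chi(E(e))=\binom d2-\mu-(e+1)(d-3-e),\qquad c_1(E)=1-d,\qquad c_2(E)=\mu-d+1.$$
For $e=\lfloor d/2\rfloor-2$ we have $\chi(E(e))\ge d^2/4+d/2-1-\mu$, which is positive by Lemma \ref{lem:numerical}. By Serre duality, $E(e)$ or $E(d-4-e)$ has a nonzero section. Sections of twists of $E$ lift to $F_1$, so $r<d/2$. By minimality of $r$, a nonzero section of $E(r)$ has finitely many zeros. Thus $c_2(E(r))\ge0$, that is, $\mu\ge r(d-r)+d-1-r$.
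\end{proof}

A foliation of degree $n$ with nonzero inflection polynomial has at most $3n$ invariant lines; see \cite{Per}. The following lemma describes the remaining case in all characteristics.

\begin{lemma}[Inflection lemma]\label{lem:inflection}
Let $\omega=\theta\times x$ be primitive of degree $n+1$. Put $\partial_\theta=\sum\theta_j\partial_j$ and $W=\theta\cdot\partial_\theta\omega$.
\begin{enumerate}
\item[a)] If $W\ne0$, then $\theta$ is tangent to at most $3n$ lines.
\item[b)] If $W=0$, then $\omega=\zeta\times x$ for a vector $\zeta$ with $\partial_j\zeta=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta$ is tangent to $L$, then $\omega$ and $\partial_\theta\omega$ are multiples of $\lambda$ along $L$. So $W$, which has degree $3n$, vanishes on $L$. This proves a).

Suppose $W=0$. Over $\overline\K(x)$ the plane $\omega^\perp$ has basis $x,\theta$. Differentiating $\omega\cdot x=0$ gives $x\cdot\partial_j\omega=-\omega_j$, hence $x\cdot\partial_\theta\omega=0$. Thus $\partial_\theta\omega$ is a multiple of $\omega$. So is $\sum x_j\partial_j\omega$, by Euler's formula. The linear map $y\mapsto\omega\times\sum y_j\partial_j\omega$ therefore vanishes on $\omega^\perp$, which means that
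$$\omega\times\partial_j\omega=\omega_j\,\zeta\qquad(j=0,1,2)$$
for some $\zeta$. Since $\omega$ is primitive, $\zeta$ is polynomial of degree $n$. Taking the cross product with $x$ gives $\zeta\times x=\omega$.

We have $\zeta\cdot\partial_j\omega=0$ for every $j$. This is clear if $\omega_j\ne0$, and otherwise $\partial_j\omega$ is a multiple of $\omega$. Differentiating $\zeta\cdot\omega=0$ now gives $\omega\cdot\partial_j\zeta=0$. So $\partial_j\zeta\times x$ is proportional to $\omega$. It has smaller degree, hence it vanishes, and $\partial_j\zeta=c_jx$ for some $c_j$. Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be the standard basis. For $i\ne j$, symmetry of second derivatives shows that $c_j\varepsilon_i-c_i\varepsilon_j$ is a multiple of $x$. Hence all $c_j$ vanish.
\end{proof}

\begin{definition}
A \emph{Frobenius field} is a vector $\zeta=\psi^{[Q]}$, where $Q>1$ is a power of $p$, such that $\zeta\times x$ is primitive and some $\partial_j\psi$ is nonzero.
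\end{definition}

This notion does not depend on the linear coordinates, since $\overline\K$ is perfect.

\begin{proposition}\label{prop:dichotomy}
Either $d\le 3r$, or the characteristic is positive and there is a Frobenius field of degree $r_0\le r$ tangent to all but at most $r-r_0$ lines of $\call$.
\end{proposition}

\begin{proof}
Take $\theta$ as in the definition of $r$, and write $\theta\times x=h\,(\theta'\times x)$ with $\theta'\times x$ primitive of degree $r_0+1$. Then $\deg h=r-r_0$, and $\theta'$ is tangent to each line of $\call$ on which $h\not\equiv0$. In case a) of Lemma \ref{lem:inflection} we get $d\le 3r_0+r-r_0\le3r$. In case b) the vector $\zeta$ is not constant, since otherwise at least $d-r>d/2$ lines would be concurrent. So the characteristic is positive, and we write $\zeta=\psi^{[Q]}$ with $Q$ maximal.
\end{proof}

\subsection{Lines tangent to a Frobenius field}\label{subsec:frobenius}

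Extracting a maximal Frobenius power and then differentiating is the basic step in the theory of lacunary polynomials and blocking sets \cite{Red,Szo}. We use the same idea here.

Let $\zeta=\psi^{[Q]}$ be a Frobenius field, and put
$$a=\deg\psi,\qquad r_0=Qa,\qquad \F_q=\K\cap\F_Q .$$
Let $Z$ be the finite zero set of $\zeta\times x$. Every line contains at most $r_0+1$ points of $Z$. A line of $\call$ is \emph{invariant} if $\zeta$ is tangent to it. Let $d_0$ be the number of invariant lines, and $m'_P$ the number through $P$. Two invariant lines meet in a point of $Z$.

For a linear form $\ell$ we have $\ell(\zeta)=\psi_\ell^Q$, where $\psi_\ell$ is a linear combination of the entries of $\psi$. A line of $\call$ is invariant if and only if $\ell\mid\psi_\ell$. We call an invariant line \emph{good} if $\ell^2\nmid\psi_\ell$, and \emph{bad} otherwise. For $P\in Z$, let $o_P\ge1$ be the least order of vanishing at $P$ of the forms $\psi_\ell$ with $\ell(P)=0$.

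Take coordinates with $P=(0:0:1)$, and expand the first two entries of $\psi(u,v,1)$ as $\sum_{j\ge o_P}\Psi_j$, where $\Psi_j$ is a pair of binary forms of degree $j$. If $y\in\overline\K^2$ is the direction of an invariant line through $P$, then
\begin{equation}\label{eq:direction}
\Psi_j(y)^{[Q]}\ \text{ is a multiple of } y \text{ for all } j.
\end{equation}

The ground field enters through the following observation.

\begin{lemma}\label{lem:semilinear}
Let $N>1$ be a power of $p$ and $A$ a nonzero $2\times2$ matrix over $\overline\K$. At most $|\K\cap\F_N|+1$ lines of $\call$ through $P$ have a direction $y$ for which $Ay^{[N]}$ is a multiple of $y$. If $A$ is singular, there are at most two.
\end{lemma}

\begin{proof}
If $A$ is singular, then $y$ spans the kernel or the image of $y\mapsto Ay^{[N]}$. Suppose that $A$ is invertible and that there are three such lines. Give them the coordinates $0,1,\infty$ in the pencil. The induced map of the pencil is then $t\mapsto t^N$. The coordinate of any further line of $\call$ is a cross ratio of lines defined over $\K$, so it lies in $\K$.
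\end{proof}

\begin{proposition}\label{prop:frobenius}
With this notation the following hold.
\begin{enumerate}
\item[a)] For $P\in Z$ we have $m'_P\le Qo_P+1$. If $o_P=1$, then $m'_P\le q+1$.
\item[b)] There are fewer than $2r_0$ bad lines.
\item[c)] Every good line $L$ satisfies $\sum_{P\in Z\cap L}(o_P-1)\le a-1$.
\item[d)] We have $d_0\le(q+2)r_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Write $\Psi_{o_P}=(G_1,G_2)$. By \eqref{eq:direction}, the form $uG_2^Q-vG_1^Q$ vanishes on $m'_P$ directions. It is nonzero, since its partial derivatives are $G_2^Q$ and $-G_1^Q$. For $o_P=1$ apply Lemma \ref{lem:semilinear}.

b) Choose $j$ with $w=\psi\times\partial_j\psi\ne0$. Along a bad line, both $\psi^{[Q]}$ and $(\partial_j\psi)^{[Q]}$ are orthogonal to $\lambda$. So $w^{[Q]}\cdot x$ vanishes on that line. This form has degree $2r_0-Q+1$, and it is nonzero because its gradient is $w^{[Q]}$.

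c) The restriction of $\psi_\ell/\ell$ to $L$ is nonzero of degree $a-1$, and it vanishes to order at least $o_P-1$ at $P$.

d) By b) we may assume that there is a good line $L$. By a) we have $m'_P-1\le q+2Q(o_P-1)$. Hence
$$d_0-1=\sum_{P\in Z\cap L}(m'_P-1)\le q(r_0+1)+2Q(a-1)<(q+2)r_0.\qedhere$$
\end{proof}

\section{Arrangements of few lines}\label{sect:few}

If $d\le3r$, then \eqref{eq:Br} gives only $B<9/2$. To reach the constant $4$ we use the bundle $F_2$ and an argument in the style of the Grauert--M\"ulich theorem \cite{GM}.

\begin{proposition}\label{prop:few}
Assume that $d\le3r$, and that the characteristic is zero or $d<2p$. Then the characteristic is positive and $B<d/p+5/2$.
\end{proposition}

\begin{proof}
Put $F=F_2$, and let $f$ be the product of the equations of the lines. By Lemma \ref{lem:numerical} we have $d\ge7$. In positive characteristic it follows that $p\ge5$, and also $M<p$. A nonzero section of $F(n)$ has degree $n\ge r\ge d/3$, unless it has the form $gx$; in that case $f\mid g$ and $n>d$.

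\medskip
\textbf{Step 1: the Euler characteristic.}
At a point of multiplicity $m\ge2$, the map $\rho_2$ is injective in degrees less than $m$. Over $\C$ this is due to Wakefield and Yuzvinsky \cite{WY}. In general, let the lines be $v=t_iu$, and dehomogenize an element of the kernel to a pair $(g(t),h(t))$ of polynomials of degree less than $m$. Then $h-t_ig$ has a double root at $t_i$. So $h'-tg'$ has $m$ roots and vanishes. If $h=tg$, this gives $g=h=0$. Otherwise $h-tg$ is nonzero with $m$ roots, so $\deg g=m-1$. As $m-1\ne0$ in $\K$, we get $\deg(tg')=m-1>\deg h'$, a contradiction.

The cokernel of $\rho_2$ thus has dimension $m-2$ in degree $0$ and $2(m-1-j)$ in degree $j$ for $1\le j\le m-1$. It is generated in degree $0$, so it vanishes in higher degrees, and its length is $m(m-2)$. The kernel is free of rank two, and by the same count it has a basis $\xi_1,\xi_2$ of degree $m$. We obtain
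\begin{equation}\label{eq:chi}
\begin{split}
\chi(F(n))&=3\binom{n+2}2-d(2n+1)+d(d-1)-I\\
&=\frac32\left(n+\frac32-\frac{2d}3\right)^2+\Delta-\frac38,
\end{split}
\end{equation}
where $\Delta=d(d+3)/3-I$. Lemma \ref{lem:numerical} gives $\Delta\ge8d/3$. So $\chi(F(n))>0$ for all $n$.

\medskip
\textbf{Step 2: an orthogonality relation.}
Let $e$ be the largest integer for which $F^\vee(-e-2)$ has a nonzero section $\omega$. By Serre duality $h^2(F(e))=0$, so
\begin{equation}\label{eq:h0}
h^0(F(e))\ge\chi(F(e))>0 .
\end{equation}
In particular $e\ge d/3$. We regard $\omega$ as a triple of homogeneous rational functions of degree $-e-2$, and let $\hat\omega$ be a primitive vector proportional to it. The poles of $\omega$ lie along lines of $\call$ and have order at most two. Along a polar line, $\hat\omega$ is a multiple of $\lambda$.

Let $\xi$ be a section of $F(n)$ with $n\le e$. We claim that
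\begin{equation}\label{eq:orth}
\hat\omega\cdot\xi=\hat\omega\cdot\partial_j\xi=\partial_j\hat\omega\cdot\xi=0\qquad(j=0,1,2).
\end{equation}
The product $\omega\cdot\xi$ is regular of negative degree, so it vanishes. It remains to show that $g=\omega\cdot\partial_j\xi$ vanishes. Near a nonsingular point of $L\in\call$, the vector $\ell\,\partial_j\xi$ is a section of a twist of $F$, so $\ell g$ is regular there.

Near a singular point $P\in L$, expand $\xi$ in the local basis $\xi_1,\xi_2,(0,0,1)$ and $\omega$ in the dual basis $\xi_1^*,\xi_2^*,(0,0,1)$. Then $g$ is a combination, with regular coefficients, of $1$ and the functions $\xi_i^*\cdot\partial_j\xi_k$. Because $\xi_1$ and $\xi_2$ have the same degree, these functions are homogeneous of degree $-1$ in $u,v$. They have at most a simple pole along $L$, so their products with $\ell$ are constant on $L$. Thus $(\ell g)|_L$ is regular at $P$ as well. It has negative degree, so it vanishes. Hence $g$ has no poles, and $g=0$.

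\medskip
\textbf{Step 3: some $\partial_j\hat\omega$ is nonzero.}
Suppose not, and let $N$ be the number of polar lines. Then
$$d/3+2\le e+2\le 2N-\deg\hat\omega .$$
If $\hat\omega$ is constant, then $N\le1$, which is impossible. Otherwise $\hat\omega=\phi^{[p]}$ with $\phi$ primitive of some degree $k\ge1$. Since $kp<2d<4p$, we have $k\le3$. If the polar lines are concurrent, then $e<2d/3-p<d/6$, which is impossible.

So they are not concurrent. Two polar lines meet in a zero of $\phi$, and a line contains at most $k$ such zeros. A point therefore lies on at most $k$ polar lines, as one sees by intersecting them with a polar line missing the point. Hence $N\le1+k(k-1)$ and $e\le k(2k-2-p)<0$, again a contradiction.

\medskip
\textbf{Step 4: a section of low degree.}
Let $\zeta$ be a nonzero section of $F(e_0)$ with $e_0$ minimal, and let $\hat\zeta$ be a primitive vector proportional to it. By \eqref{eq:orth} and Step 3, all sections of degree at most $e$ are proportional to $\hat\zeta$. A vector $g\hat\zeta$ is a section precisely when $g$ is divisible by a certain fixed product of powers of the forms $\ell$. So all these sections are polynomial multiples of $\zeta$, and $h^0(F(e))=\binom{e-e_0+2}{2}$.

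Put $c=\frac{2d}3-e_0$ and $y=e+\frac32-\frac{2d}3$, so that $y+c>0$. By \eqref{eq:chi} and \eqref{eq:h0},
\begin{equation}\label{eq:Delta}
\Delta-\frac14\le\frac12(y+c)^2-\frac32y^2\le\frac34c^2 .
\end{equation}
The middle term is negative if $c\le0$. So $c>0$, and $\Delta\ge8d/3$ then gives $c>2$. In particular $\zeta$ is not a multiple of $x$.

\medskip
\textbf{Step 5: all $\partial_j\hat\zeta$ vanish.}
Suppose first that $\hat\omega\cdot x=0$. Then $\hat\omega^\perp$ is spanned by $x$ and $\zeta$, and \eqref{eq:orth} shows that the polynomial $W$ attached to $\hat\omega$ in Lemma \ref{lem:inflection} vanishes. So $\hat\omega=\zeta'\times x$ with $\zeta'$ primitive and all $\partial_j\zeta'=0$. The vector $\zeta'$ is orthogonal to $\hat\omega$ and to all $\partial_j\hat\omega$, so it is a scalar multiple of $\hat\zeta$, and we are done.

Now suppose that $\hat\omega\cdot x\ne0$ and that some $\partial_j\hat\zeta$ is nonzero. The vectors $\zeta\times\partial_j\zeta$ are multiples of $\hat\omega$ and are not all zero. So $\deg\hat\omega<2e_0$, and
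$$\eta_j=\det(\zeta,\partial_j\zeta,x)/f$$
defines a nonzero vector $\eta$ of degree $2e_0-d$. It is polynomial because all three arguments are tangent to every line of $\call$. Euler's formula gives $\eta\cdot x=0$, so $\eta=\theta\times x$ with $\deg\theta=2e_0-d-1$.

We claim that $\theta$ is tangent to all but at most five lines of $\call$. Let $L\in\call$ be a line to which it is not tangent. Choose coordinates with $\ell=x_2$ and write $\zeta=(\zeta_0,\zeta_1,\zeta_2)$, so that $x_2^2\mid\zeta_2$. For $i=0,1$ we have
$$\det(\zeta,\partial_i\zeta,x)\equiv x_2D_i\pmod{x_2^2},\qquad D_i=\zeta_0\partial_i\zeta_1-\zeta_1\partial_i\zeta_0 .$$
Hence $x_2\nmid D_i$ for some $i\in\{0,1\}$. Also $\zeta_2\ne0$, since otherwise $\hat\omega$ would be constant. Write $\zeta_2=x_2^ng$ with $x_2\nmid g$. By \eqref{eq:orth},
$$0=\det(\zeta,\partial_i\zeta,\partial_2\zeta)\equiv n\,x_2^{n-1}gD_i\pmod{x_2^n}.$$
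So the characteristic is positive and $p\mid n$. The first two entries of $\zeta\times\partial_i\zeta$ are then divisible by $x_2^p$, while the third is $D_i$. Hence the first two entries of $\hat\omega$ are divisible by $x_2^p$, and so is every $\hat\omega\times\partial_j\hat\omega$. One of these vectors is nonzero, and its degree is less than $4e_0<8d/3<6p$. This proves the claim.

Multiplying $\theta$ by the equations of the exceptional lines gives
$$r\le 2e_0-d+4=d/3-2c+4<d/3,$$
contrary to the hypothesis.

\medskip
\textbf{Step 6: conclusion.}
If $\hat\zeta$ were constant, then $e_0\ge2(d-M)>2d/3$. So the characteristic is positive and $p\le e_0<2d/3$. Now \eqref{eq:Delta} gives $\Delta-\frac14\le\frac34(\frac{2d}3-p)^2$, whence $I>dp-\frac34p^2$. With $t=d/p>3/2$, Lemma \ref{lem:numerical} yields
$$B-1<\frac{d^2}{I}<\frac{t^2}{t-3/4}<t+\frac32 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
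We treat the two alternatives of Proposition \ref{prop:dichotomy} in turn. Recall that $r<d/2$, and that $t(d-t)$ is increasing for $t\le d/2$.

\textbf{Case $d\le3r$.} By \eqref{eq:Br} we have $B<9/2$. By Proposition \ref{prop:few} the characteristic is positive, and we take $q=p$. Clearly $B<p+10/3$. The inequality $B<d/p+5/2$ is immediate if $d\ge2p$, and is Proposition \ref{prop:few} otherwise.

\textbf{Case $d>3r$.} Take the Frobenius field of Proposition \ref{prop:dichotomy}, and let $\F_q=\K\cap\F_Q$. By Proposition \ref{prop:frobenius},
\begin{equation}\label{eq:qr}
q\le Q\le r\qquad\text{and}\qquad d\le(q+2)r_0+(r-r_0)\le(q+2)r .
\end{equation}
Inserting these two lower bounds for $r$ in \eqref{eq:Br} gives
$$B<\frac{(q+2)^2}{q+1}\le q+\frac{10}3\qquad\text{and}\qquad B<\frac{d^2}{q(d-q)}<\frac dq+2 .\qedhere$$
\end{proof}

\section{Fields with finitely many constants}\label{sect:constants}

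The \emph{field of constants} of $\K$ is the algebraic closure of the prime field in $\K$. In positive characteristic, Corollary \ref{cor:main} says that $H_{L,\K}$ is finite exactly when this field is finite. We now locate its value much more precisely. The result may be compared with the equality $H_{L,\R}=-3$ from \cite{BNAL}.

\begin{theorem}[The global linear $H$--constant]\label{thm:constants}
There is an absolute constant $C$ with the following property. If $\K$ is an infinite field with field of constants $\F_q$, then
$$q+1+\frac1q\ \le\ -H_{L,\K}\ \le\ q+1+\frac1q+\frac{C}{q^2}.$$
\end{theorem}

For the upper bound we show that $\psi$ maps every line to a curve which is straight to order almost $q$, like the nonclassical curves of \cite{SV}. This forces $o_P$ to be large at the points responsible for most of the excess multiplicity.

\begin{proof}
Since $\K$ contains a copy of $\F_q(t)$, the lower bound follows from Example \ref{ex:height}. For the upper bound, Theorem \ref{thm:main} allows us to assume that $q$ is large. All implied constants are absolute. Let $B=q+1+\delta$ with $\delta\ge0$. We know that $\delta<3$.

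Since $B>9/2$, we are in the second case of the proof of Theorem \ref{thm:main}, and we use the notation of \S\ref{subsec:frobenius}. That proof gives $B<|\K\cap\F_Q|+10/3$. A proper subfield of $\F_q$ has at most $\sqrt q$ elements, so $\K\cap\F_Q=\F_q$. By \eqref{eq:Br} we have $B<d/r+2$. Together with \eqref{eq:qr} and Lemma \ref{lem:dpw} this gives
\begin{equation}\label{eq:sizes}
(q-1)r\le d\le(q+2)r,\qquad \mu\ge(q-2)r^2,\qquad a\le r/q,\qquad r\ge q .
\end{equation}

Put $X=\sum(m_P-q-1)_+$. For $m\ge2$ we have
$$(m^2-B)_+-m(m-1)\le\Big(1+\frac\delta q\Big)(m-q-1)_+-\frac\delta q(m-1).$$
So \eqref{eq:start} implies $\delta\mu\le(q+\delta)X$. By \eqref{eq:sizes} it is enough to prove that
\begin{equation}\label{eq:X}
X\le\frac{r^2}{q}+O\Big(\frac{r^2}{q^2}\Big).
\end{equation}

\textbf{Step 1: counting the points of $Z$.}
There are at least $(q-2)r$ invariant lines, and hence at least $(q-4)r$ good lines. On a good line $L$, the points with $o_P\ge2$ contribute at most $2Q(a-1)<2r$ to the sum $\sum_{P\in Z\cap L}(m'_P-1)=d_0-1$. Therefore
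\begin{equation}\label{eq:simple}
\sum_{P\in Z\cap L,\ o_P=1}(m'_P-1)\ge(q-4)r .
\end{equation}
Summing over the good lines gives $q(q+1)|Z|\ge(q-4)^2r^2$.

Let $\gamma_P$ be the order of vanishing of the vector $\psi$ at $P$, and let $b\le r-r_0$ be the number of lines of $\call$ which are not invariant. B\'ezout's theorem for two general combinations of the entries of $\zeta\times x$ gives
$$\sum_{P\in Z}\max(1,Q\gamma_P)^2\le(r_0+1)^2 .$$
Comparing this with the lower bound for $|Z|$, we find
\begin{equation}\label{eq:small}
b=O(r/q),\qquad \sum_{P\in Z}Q\gamma_P\le\frac1q\sum_{P\in Z}Q^2\gamma_P^2=O(r^2/q^2).
\end{equation}

\textbf{Step 2: flatness.}
Put $k=q-9$. Call a point $P$ \emph{flat} if, on every line through $P$, some nontrivial linear combination of the entries of $\psi$ vanishes to order at least $k$ at $P$. This says that for all $y$ the first $k$ coefficients in $t$ of $\psi(P+ty)$ form a matrix of rank at most two. So the set of flat points is defined by forms of degree at most $3a$.

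A point $P\in Z$ with $o_P=1$ and $m'_P>k$ is flat. Indeed, $\Psi_1$ is invertible by Lemma \ref{lem:semilinear}. For $j<k$ the form $\det(\Psi_1,\Psi_j)$ has degree at most $k$ and vanishes on $m'_P$ directions by \eqref{eq:direction}, so it is zero. Thus $\Psi_j(y)$ is a multiple of $\Psi_1(y)$ for all $y$ and all $j<k$.

On a good line, \eqref{eq:simple} shows that the number of points of $Z$ with $o_P=1$ lies between $(1-4/q)r$ and $r+1$. It also shows that the nonnegative numbers $q+1-m'_P$ at these points add up to at most $5r$. Hence at least $r/3>3a$ of these points have $m'_P>k$. The forms defining flatness therefore vanish on all good lines, and there are more than $3a$ such lines. We conclude that \emph{every point of $\P^2$ is flat}.

A line contains at most $a$ zeros of $\psi$, so $\psi(P)\ne0$ at one of the points just found. In coordinates adapted to that point, $\det(\psi,\partial_u\psi,\partial_v\psi)$ is nonzero at $P$. This form vanishes on every bad line, so there are at most $3a$ bad lines.

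\medskip
\textbf{Step 3: points of small order.}
We claim that
\begin{equation}\label{eq:gap}
m'_P\le q+1+Q\gamma_P\qquad\text{if } P\in Z \text{ and } o_P<k .
\end{equation}
Write $o=o_P$ and $\Psi_o=(G_1,G_2)$. Let $G_3$ be the initial form of the third entry of $\psi(u,v,1)$, and let $\beta$ be its degree. Then $\gamma_P=\min(o,\beta)$. If $\beta\ge o$, the claim follows from Proposition \ref{prop:frobenius}\,a). If $G_1$ and $G_2$ are linearly dependent, then \eqref{eq:direction} gives $m'_P\le o+1\le q$. So assume that $n=o-\beta>0$ and that $G_1,G_2$ are independent.

Replace $(u,v)$ by $(\epsilon u,\epsilon v)$, divide the entries of $\psi$ by $\epsilon^o,\epsilon^o,\epsilon^\beta$, and set $\epsilon=0$. The minors expressing flatness remain zero, so every affine point is flat for $(G_1,G_2,G_3)$. These polynomials have degree less than $k$, hence they are linearly dependent on every affine line. Apply this to the line $h=1$, where $h$ is any nonzero linear form in $u,v$. After homogenizing we get $h^nG_3\in\langle G_1,G_2\rangle$.

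It follows that $\langle G_1,G_2\rangle=G_3\langle u^n,v^n\rangle$ and $(u+v)^n\in\langle u^n,v^n\rangle$. So $n$ is a power of $p$, possibly $1$, and $\Psi_o(y)^{[Q]}=G_3(y)^Q\,Ay^{[nQ]}$ for an invertible matrix $A$. Since $\K\cap\F_{nQ}\subseteq\F_q$, Lemma \ref{lem:semilinear} gives $m'_P\le\beta+q+1$. This proves \eqref{eq:gap}.

\medskip
\textbf{Step 4: summation.}
A point outside $Z$ lies on at most one invariant line. So these points contribute at most $\sum_{P\notin Z}(m_P-1)(m_P-2)\le b^2$ to $X$. A line which is not invariant contains at most $a$ points of $Z$, since $\psi_\ell$ vanishes at them. Hence $\sum_{P\in Z}(m_P-m'_P)\le ab$. By \eqref{eq:small} and \eqref{eq:gap},
$$X\le\sum_{P\in Z,\ o_P\ge k}(m'_P-q-1)_++O(r^2/q^2).$$
If $g_P$ good lines and $b_P$ bad lines pass through $P$, then $(m'_P-q-1)_+\le g_P+b_P(b_P-1)$. By Proposition \ref{prop:frobenius}\,c) and the last part of Step 2, the remaining sum is at most
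$$\frac{da}{k-1}+9a^2\le\frac{q+2}{q-10}\cdot\frac{r^2}q+\frac{9r^2}{q^2}.$$
This proves \eqref{eq:X}.
\end{proof}

\section{Arrangements with low $H$--constants}\label{sect:examples}

We finish with the examples that establish the sharpness statements.

\begin{example}[Lines in a finite plane]\label{ex:finite}
Take any $d\le q^2+q+1$ lines defined over $\F_q$, and let $\calp=\P^2(\F_q)$. Then
$$H_L(\calp,\call)=-\frac{qd}{q^2+q+1}.$$
The case $d=q^2+q+1$ appears in \cite{BNAL}. For $d\le q^2$ the value is less than $1-d/q$. Using $\min(d,q^2)$ lines, we obtain the lower bound in Corollary \ref{cor:main}\,b). For $q=p\ge5$ and $d=4p+5$ the value is less than $-4$.
\end{example}

\begin{example}[Lines of bounded height]\label{ex:height}
Represent each point and line over $\F_q(t)$ by a coprime triple of polynomials, and call their maximal degree its \emph{height}. Let $\call_n$ consist of all lines of height at most $n$. For $j\ge1$, the usual count of coprime triples gives $cq^{3j}$ lines of height $j$, where $c=(q^2+q+1)(1-q^{-2})$.

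By the splitting of vector bundles on $\P^1$, the relations of a coprime triple of height $h$ have a reduced basis of heights $\alpha\le\beta$ with $\alpha+\beta=h$. Counting coprime pairs of coefficients shows that, for $N\ge\beta$, the triple is orthogonal to exactly $q^{2N-h+1}+1$ projective triples of height at most $N$.

Fix $L\in\call_n$ of height $j$, and let $P\in L$ have height $h$. If $h>2j$, then $L$ is the unique lowest line through $P$, and the next one has height $h-j$. If $h=2j$, then $L$ is one of $q+1$ lowest lines. If $h<2j$, there is a unique lowest line, different from $L$. In particular, $P$ is singular if and only if $h\le n+j$. So $L$ carries $q^{2n+j+1}+1$ singular points.

Define $I$ and $\mu$ as before. To compute $\mu$, remove one incidence at each singular point, shared equally among its lowest lines. A line of height $j\ge1$ then contributes
$$q^{3j+1}+1-\frac{q^{3j+1}-q^{3j-1}}{q+1}=q^{3j-1}(q^2-q+1)+1 .$$
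As $n\to\infty$ we obtain
$$I\sim\frac{c\,q^{6n+1}}{1-q^{-4}},\qquad \mu\sim\frac{c\,q^{6n-1}(q^2-q+1)}{1-q^{-6}},\qquad \frac\mu I\longrightarrow\frac{q^2+1}{q^2+q+1},$$
while $d/I\to0$. For the set $\calp_n$ of singular points, it follows that
$$H_L(\calp_n,\call_n)=\frac{d-I}{I-\mu}\longrightarrow-\Big(q+1+\frac1q\Big).$$
\end{example}

We have not been able to remove the error term in Theorem \ref{thm:constants}, nor to close the gap between $3p/2$ and $4p+5$ in Corollary \ref{cor:main}.

\begin{problem}\label{pro:open}
Is $H_{L,\K}=-(q+1+\frac1q)$ for every infinite field with field of constants $\F_q$? What is, asymptotically in $p$, the least number of lines in an arrangement of characteristic $p$ with $H_L(\calp,\call)\le-4$?
\end{problem}

\end{document}
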